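\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theoremint}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{observation}[equation]{Observation}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Cat}{\mathfrak{C}\mathrm{at}}
\newcommand{\CAT}{\widehat{\Cat}}
\newcommand{\FUN}{\mathbb{F}\mathrm{un}}
\newcommand{\op}{\mathrm{op}}
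\newcommand{\co}{\mathrm{co}}
\newcommand{\elax}{E\text{-lax}}
\newcommand{\cone}{\triangleright}
\newcommand{\dn}{\mathbin{\downarrow}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Cart}{Cart}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\title{A short proof of the characterization of $(\infty,2)$-topoi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abell\'an and Martini showed that three conditions on a presentable $(\infty,2)$-category are equivalent: fibrational descent, an analogue of the Lawvere--Tierney axioms, and being an accessible localization of $\Cat$-valued presheaves whose reflector preserves oriented pullbacks. We give a simpler proof of this theorem. Its main point is that the preservation of oriented pullbacks is a Beck--Chevalley condition evaluated at a free fibration, and that descent lets one check this condition on representables. The interaction of fibrations with partially lax colimits is reduced to the case of a single mapping cylinder. Neither colimits nor Kan extensions in $(\infty,2)$-categories of internal fibrations are needed.
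\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Motivation}
An $(\infty,1)$-topos can be recognized by descent, by local cartesian closure together with object classifiers, or by a presentation as a left exact localization of presheaves \cite[\S 6.1]{HTT}. Abell\'an and Martini \cite{AM} found the corresponding picture one dimension higher. There, internal fibrations take the place of arbitrary maps, partially lax colimits take the place of colimits, and oriented pullbacks take the place of finite limits. Their proof draws on a substantial part of the internal category theory that they develop. The purpose of this paper is to deduce their theorem directly from general facts about $(\infty,2)$-categories.

\subsection*{$(\infty,2)$-Topoi}
We write $\Cat$ for the $(\infty,2)$-category of small $(\infty,1)$-categories. The terms in the following statement are recalled in Definitions~\ref{def:fib}, \ref{def:descent} and~\ref{def:classifier}.

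\begin{theoremint}[Abell\'an--Martini]\label{thm:main}
For a presentable $(\infty,2)$-category $\bC$, the following are equivalent:
\begin{enumerate}
\item $\bC$ satisfies fibrational descent.
\item For $\epsilon\in\{0,1\}$, every $\epsilon$-fibration is exponentiable, and the relatively $\kappa$-compact $\epsilon$-fibrations have a classifier for all sufficiently large regular cardinals $\kappa$.
\item There is a small $(\infty,2)$-category $\bI$ and an adjunction $L\colon\FUN(\bI,\Cat)\rightleftarrows\bC\colon R$ in which $R$ is fully faithful and accessible and $L$ preserves oriented pullbacks.
\end{enumerate}
\end{theoremint}

Let $\Phi_\bC(c)$ be the $(\infty,1)$-category of $0$-fibrations over $c$. The proof rests on three observations about the functor $\Phi_\bC$.
\begin{description}
\item[Cylinders] An exponentiable fibration over a mapping cylinder is a mapping cylinder. It follows that descent amounts to exponentiability together with continuity of $\Phi_\bC$ and of its dual. For $\Cat$ both properties are classical.
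\item[Giraud's theorem] A reflection $L$ from a presheaf category $\bP$ onto $\bC$ determines a natural transformation $\rho\colon\Phi_\bC L\to\Phi_\bP$. If $L$ preserves oriented pullbacks, then $\rho$ has a retraction, so $\Phi_\bC$ is continuous. If $\bC$ satisfies descent, then $\rho$ has a natural left adjoint, because it has one on representables. Evaluated at a free fibration, this naturality says that $L$ preserves oriented pullbacks.
\item[Classifiers] The presheaf of $\kappa$-compact fibrations over the generators is local for $L$. It is therefore an object of $\bC$, and this object is the classifier.
\end{description}

\subsection*{Relation to previous work}
\begin{description}
\item[The original proof] The theorem and the notions in it are those of \cite{AM}, which contains the only proof we know of. We use none of the results of that paper, but we keep two of its ideas. One is the pointwise passage from $\Cat$ to presheaves. The other is the plan of treating representable bases first and then comparing free fibrations over $Z$ and $LZ$ by an adjunction; reducing to representable bases goes back to \cite[Proposition 6.1.5.2]{HTT}.

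In \cite{AM} this plan is carried out by showing that fibrations over an object are closed under colimits, that they form a presentable $(\infty,2)$-category, that base change preserves their colimits, and that they admit left Kan extensions. Descent for $\Cat$ is obtained there from iterated fibrations of $(\infty,2)$-categories and the finality of localizations, and classifiers from a decomposition of diagrams in four stages. All of these steps are absent here. We also prove that exponentiability, a statement about strong slices, controls lax cones; this is used without further argument in \cite{AM}.
\item[Other sources of ideas] Internal fibrations and their description by free fibrations are due to Street \cite{St74}. For $\Cat$, the cylinder lemma is classical, and our proof is suggested by the fact that exponentiating along a cocartesian fibration produces cartesian fibrations \cite[\S 3.2.2]{HTT}. The use of free fibrations in Giraud's theorem is a directed relative of the encode--decode argument for left exact modalities in \cite{RSS}.
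\item[Exactness axioms] A different approach to Giraud's theorem, through effective congruences, is due to Street in the strict case \cite{St82}. Loubaton \cite{Lou} proves effectivity results aimed at its higher analogue. We do not use this approach.
\end{description}

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} lists the results that we quote and draws two consequences from them. Section~\ref{sec:fib} collects elementary properties of internal fibrations. Theorem~\ref{thm:main} is proved in Section~\ref{sec:descent}, where Giraud's theorem comes before the Lawvere--Tierney axioms because it supplies the cardinality estimates for them.

\subsection*{A notational remark}
As in \cite{AM}, an $n$-category will from now on mean an $(\infty,n)$-category.

\section{Preliminaries}\label{sec:prelim}
In this section we fix conventions and state the general 2-category theory on which the proof depends. We also use freely the Yoneda lemma, the Gray tensor product, and the theory of presentable 1-categories.

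\subsection{Background on 2-categories}
We write $\Cat_2$ for the 2-category of 2-categories, and a hat indicates the large version. The underlying 1-category of $\bC$ is $\bC^{\le1}$, with mapping spaces $\Map(-,-)$. Natural transformations are strong unless we say otherwise. We put $\PSh(\bS)=\FUN(\bS^\op,\Cat)$, and note that $\PSh(\bS)^\co\simeq\PSh(\bS^\co)$.

The \emph{oriented pullback} $a\dn_c b$ of maps $f\colon a\to c$ and $g\colon b\to c$ is the universal object with projections to $a$ and $b$ and a 2-morphism $f\pr_a\Rightarrow g\pr_b$. We omit the subscript when one of the maps is an identity.

Let $(\bI,E)$ be a marked 2-category. An \emph{$E$-lax cone} under $q\colon\bI\to\bC$ with tip $c$ is an $E$-lax transformation from $q$ to the constant diagram at $c$. It has legs $l_i\colon q(i)\to c$ and coherent 2-morphisms $l_i\Rightarrow l_j\,q(u)$ for $u\colon i\to j$, which are invertible for $u\in E$. The universal such cone is the $E$-lax colimit. For example, the lax colimit of a map $a_0\to a_1$ is its mapping cylinder $([1]\otimes a_0)\amalg_{a_0}a_1$, where $[1]\otimes-$ is the tensor with $[1]$.

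A \emph{$(1,0)$-fibration} is a functor of 2-categories that has cartesian lifts of 1-morphisms and is a cocartesian fibration on mapping categories, such that composition preserves cocartesian 2-morphisms. We quote the following results.
\begin{itemize}
\item[(B1)] \emph{Straightening} \cite{Nui,AS}. Functors $\bI^\op\to\Cat_2$ are equivalent to $(1,0)$-fibrations over $\bI$, naturally in $\bI$. Natural transformations correspond to functors over $\bI$ that preserve cartesian 1-morphisms and cocartesian 2-morphisms.
\item[(B2)] \emph{Limits} \cite[\S 5.3]{AHM}. The $E$-oplax limit of $T\colon\bI^\op\to\Cat_2$ consists of those sections of the associated $(1,0)$-fibration that send $E$ to cartesian 1-morphisms and all 2-morphisms to cocartesian ones. For $T=\bC(q(-),c)$ these sections are the $E$-lax cones under $q$ with tip $c$.
\item[(B3)] \emph{Presheaves} \cite{GHL}, \cite[\S\S 5.2, 5.4, 5.8]{AHM}. Weighted, partially lax and partially oplax colimits can be expressed through one another, so we call them all colimits. In $\PSh(\bS)$ limits and colimits are pointwise, and every object is a partially lax colimit of representables. If $\bS$ is small and $\bC$ is cocomplete and locally small, a functor $f\colon\bS\to\bC$ extends to a left adjoint $\PSh(\bS)\to\bC$ with right adjoint $c\mapsto\bC(f(-),c)$.
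\item[(B4)] \emph{Adjoints} \cite[Theorem B]{AGH}, \cite[Proposition 2.1.5]{AHM}. A morphism in $\FUN(\bI,\bC)$ has a left adjoint if and only if its components have left adjoints and the mates of its naturality squares are invertible. If $\bC$ has tensors with $[1]$, a functor out of $\bC$ that preserves them is a left adjoint as soon as its underlying functor is.
\item[(B5)] \emph{Cocartesian fibrations of 1-categories} \cite{AF}, \cite[\S\S 3.2, 3.3.2]{HTT}, \cite{CN}. Pullback along a cocartesian fibration preserves colimits in slices of $\Cat^{\le1}$. Pulling back the universal cocartesian fibration identifies $\Fun(K,\Cat^{\le1})$ with the 1-category of cocartesian fibrations over $K$, a natural transformation being sent to cocartesian transport along it.
\end{itemize}

We call $T\colon\bC^\op\to\CAT$ \emph{continuous} if it sends small colimits in $\bC$ to limits. For continuous $T\colon\PSh(\bS)^\op\to\CAT$, the canonical map
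\begin{equation}\label{eq:cont}
T(Z)\longrightarrow\Nat(Z,T|_\bS),
\end{equation}
which is natural in $Z$ and $T$, is an equivalence. Indeed, both sides are continuous in $Z$ and they agree on representables.

\subsection{Lax cones}
An $E$-lax cone is the same as a functor out of $\bI^\cone$, the quotient of the marked Gray product $[1]\otimes_E\bI$ that collapses $\{1\}\times\bI$ to a point. We mark $\bI^\cone$ by the set $E^\cone$ consisting of $E$ and the legs. If $\bar q$ denotes a cone, then $q$ denotes its restriction to $\bI$.

\begin{lemma}\label{lem:cones}
Let $\bar q$ be an $E$-lax cone with tip $c$ in a 2-category $\bD$.
\begin{enumerate}
\item The object $c$ is the $E^\cone$-lax colimit of $\bar q$, and the colimit cone restricts on $\bI$ to the given cone.
\item If $\bar q$ is a colimit cone, then $\Nat(\bar q,\bar k)\to\Nat(q,k)$ is an equivalence for every $E$-lax cone $\bar k$.
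\end{enumerate}
\end{lemma}
\begin{proof}
Let $d$ be the tip of $\bar k$. By associativity of the Gray product, an $E^\cone$-lax transformation $\bar q\to\bar k$ is a lax square in $\FUN(\bI,\bD)^{\elax}$ whose sides are the two cones, a map $q\to k$, and a constant map $c\to d$. As the legs are marked, the 2-morphism in this square is pointwise invertible, hence invertible. Thus
\[
\Nat^{E^\cone\text{-lax}}(\bar q,\bar k)\simeq\Nat^{\elax}(q,k)\times_{\Nat^{\elax}(q,d)}\bD(c,d).
\]
For constant $\bar k$ the right side is $\bD(c,d)$, which proves (1). For a colimit cone $\bar q$ it is $\Nat^{\elax}(q,k)$. This proves (2), since a transformation that is strong on $\bI$ and on the legs is strong.
\end{proof}

\subsection{Presentable 2-categories}
A 2-category $\bC$ is \emph{presentable} if it is cocomplete and $\bC^{\le1}$ is accessible. Then $\bC^\co$ is presentable, and so are the slices $\bC_{/c}$, whose colimits are computed in $\bC$. By (B4) and the adjoint functor theorem, a functor between presentable 2-categories is a left adjoint if it preserves colimits of the underlying 1-categories and tensors with $[1]$.

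\begin{lemma}\label{lem:pres}
For presentable $\bC$ there is a regular cardinal $\mu$ such that $\bC^{\le1}$ is $\mu$-presentable and the following hold.
\begin{enumerate}
\item For regular $\kappa\ge\mu$, the functor $[1]\otimes-$ preserves $\kappa$-compact objects, and $\Map(c,-)$ preserves $\kappa$-filtered colimits if and only if $\bC(c,-)$ does.
\item Let $\bS\subset\bC$ be spanned by the $\mu$-compact objects. The restricted Yoneda functor $R\colon\bC\to\PSh(\bS)$ is fully faithful, preserves $\mu$-filtered colimits, and has a left adjoint $L$. In particular $\bC$ is complete.
\end{enumerate}
\end{lemma}
\begin{proof}
The endofunctor $[1]\otimes-$ of $\bC^{\le1}$ has an accessible right adjoint. Choose $\mu$ such that $\bC^{\le1}$ is $\mu$-presentable and this adjoint preserves $\mu$-filtered colimits. Then (1) follows from $\Map([1],\bC(c,-))\simeq\Map([1]\otimes c,-)$. Hence $R$ preserves $\mu$-filtered colimits. It has a left adjoint by (B3), and the counit is invertible on $\bS$, hence everywhere.
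\end{proof}

\section{Fibrations in a 2-category}\label{sec:fib}
This section contains the formal properties of internal fibrations that we need. All 2-categories in it are assumed to have pullbacks and oriented pullbacks.

\subsection{$\epsilon$-Fibrations}

\begin{definition}\label{def:fib}
A map $\pi\colon x\to c$ in $\bC$ is a \emph{$0$-fibration} if each $\bC(t,x)\to\bC(t,c)$ is a cocartesian fibration and precomposition with any $t'\to t$ preserves cocartesian arrows. These arrows are the \emph{cocartesian 2-morphisms} of $\pi$. A \emph{morphism of $0$-fibrations} is a commutative square that preserves them. A \emph{$1$-fibration} is a $0$-fibration in $\bC^\co$. A map $\pi\colon x\to c$ is \emph{exponentiable} if $\pi^*\colon\bC_{/c}\to\bC_{/x}$ has a right adjoint.
\end{definition}

A pullback $b\times_cx\to b$ of a $0$-fibration is a $0$-fibration, and its cocartesian 2-morphisms are detected in $x$. The projection $a\dn_cb\to b$ is a $0$-fibration whose cocartesian 2-morphisms are those inverted by $\pr_a$. We will often use \emph{cancellation}: if $\beta$ and $\gamma\beta$ are cocartesian, then so is $\gamma$.

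\begin{lemma}\label{lem:fibfib}
Let $\Fib^0_\bC\subset\FUN([1],\bC)$ be the locally full sub-2-category of $0$-fibrations and their morphisms. The target functor $\Fib^0_\bC\to\bC$ is a $(1,0)$-fibration. Its cartesian 1-morphisms are the pullback squares, and a 2-morphism is cocartesian if and only if its component on total objects is.
\end{lemma}
\begin{proof}
Pullback squares are cartesian by the description of their cocartesian 2-morphisms. For $0$-fibrations $x\to c$ and $y\to d$, the category $\bC(x,y)\times_{\bC(x,d)}\bC(c,d)$ of squares is a cocartesian fibration over $\bC(c,d)$. Let $\beta\colon f\Rightarrow f'$ be a cocartesian arrow in it, with $f$ a morphism of fibrations, and let $\gamma\colon w\Rightarrow w'$ be cocartesian in $x$. Since $f'\gamma\circ\beta w\simeq\beta w'\circ f\gamma$, cancellation shows that $f'\gamma$ is cocartesian. So morphisms of fibrations are closed under cocartesian transport. Finally, whiskering on either side with a morphism of fibrations preserves cocartesian 2-morphisms.
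\end{proof}

By (B1) we obtain a functor
\[
\Phi_\bC\colon\bC^\op\to\CAT,\qquad c\mapsto(\Fib^0_{/c})^{\le1}.
\]
It acts on 1-morphisms by pullback and on 2-morphisms by cocartesian transport.

\subsection{Free fibrations}

\begin{remark}\label{rem:chevalley}
A map $\pi\colon x\to c$ is a $0$-fibration if and only if $x\to x\dn c$ has a left adjoint $\ell$ over $c$. A square between $0$-fibrations is a morphism if and only if the resulting mate is invertible. This is Chevalley's criterion, which serves as the definition in \cite{AM}. For $\Cat$ see \cite[\S\S 5.2, 5.3]{RV}; the general case follows from (B4) and the Yoneda lemma.

The unit of the adjunction projects to a cocartesian 2-morphism $\chi_\pi\colon\pr_x\Rightarrow\ell$, which lifts the universal 2-morphism of $x\dn c$. Every cocartesian 2-morphism of $\pi$ is therefore a restriction of $\chi_\pi$. In particular, a square out of $\pi$ is a morphism of $0$-fibrations as soon as it sends $\chi_\pi$ to a cocartesian 2-morphism.

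By the criterion and (B4), a map in $\PSh(\bS)$ is a $0$-fibration if and only if its components are $0$-fibrations and its naturality squares are morphisms of $0$-fibrations. Cocartesian 2-morphisms and morphisms of $0$-fibrations are then detected pointwise.
\end{remark}

\begin{lemma}\label{lem:free}
For a map $a\to c$ and a $0$-fibration $y\to c$, restriction along $i\colon a\to a\dn c$ is an equivalence $\Map_{\Phi_\bC(c)}(a\dn c,y)\simeq\Map_{/c}(a,y)$.
\end{lemma}
\begin{proof}
Given $f\colon a\to y$ over $c$, let $f\pr_a\Rightarrow f^\sharp$ be the cocartesian lift of the universal 2-morphism. Then $f^\sharp$ is a morphism of fibrations by cancellation, and $f^\sharp i\simeq f$. The canonical 2-morphism $i\pr_a\Rightarrow\id$ is cocartesian, so for a morphism of fibrations $g$ its image under $g$ identifies $g$ with $(gi)^\sharp$. These equivalences are natural, because cocartesian lifts are unique up to contractible choice.
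\end{proof}

\begin{lemma}\label{lem:preserve}
Let $G\colon\bC\to\bD$ preserve the oriented pullbacks of all cospans $a\to c\leftarrow b$ with a fixed vertex $c$, and let $\pi\colon x\to c$ be a $0$-fibration. Then $G\pi$ is a $0$-fibration with $\chi_{G\pi}\simeq G\chi_\pi$, and $G$ preserves all pullbacks of $\pi$. Consequently $G$ preserves cocartesian 2-morphisms, as well as morphisms between $0$-fibrations over objects with the same property as $c$.
\end{lemma}
\begin{proof}
Apply $G$ to the adjunction of Remark~\ref{rem:chevalley}. This proves everything except the claim on pullbacks. For $b\to c$, the map $G(b\times_cy)\to Gb\times_{Gc}Gy$ is natural in $y\in\bC_{/c}$. It is invertible for $y=x\dn c$, since $b\times_c(x\dn c)\simeq x\dn_cb$. Hence it is invertible for the retract $x$ of $x\dn c$.
\end{proof}

\section{Fibrational descent and 2-topoi}\label{sec:descent}
We now prove Theorem~\ref{thm:main}. In \S\ref{sub:descent} we express descent in terms of $\Phi_\bC$, and in \S\ref{sub:constr} we verify it for presheaves and their localizations. The converse is the subject of \S\ref{sub:giraud}, and classifiers are treated in \S\ref{sub:LT}. Throughout, $\bC$ is presentable. Each condition of Theorem~\ref{thm:main} is invariant under $\bC\mapsto\bC^\co$, so we write out the arguments for $0$-fibrations.

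\subsection{Fibrational descent}\label{sub:descent}

\begin{definition}\label{def:descent}
A transformation $p\to q$ of diagrams $\bI\to\bC$ is \emph{cartesian} for a marking $E$ if its components are $0$-fibrations, its naturality squares are morphisms of $0$-fibrations, the squares at $E$ are pullbacks, and $p$ sends all 2-morphisms to cocartesian ones. For cones we use the marking $E^\cone$. We say that $\bC$ satisfies \emph{$0$-fibrational descent} if the following hold for every small $(\bI,E)$ and every $E$-lax colimit cone $\bar q$.
\begin{itemize}
\item[(F1)] If $\bar p\to\bar q$ restricts to a cartesian transformation $p\to q$, then it is cartesian if and only if $\bar p$ is a colimit cone.
\item[(F2)] Let $\bar p\to\bar k\to\bar q$ be maps of colimit cones with $p\to q$ and $k\to q$ cartesian. Then $\bar p\to\bar k$ is pointwise a morphism of $0$-fibrations if and only if $p\to k$ is.
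\end{itemize}
If this holds for both $\bC$ and $\bC^\co$, then $\bC$ satisfies \emph{fibrational descent} and is called a \emph{2-topos}.
\end{definition}

\begin{observation}\label{obs:cart}
Let $\Cart(q)$ be the 1-category of cartesian transformations with target $q$, and of maps over $q$ that are pointwise morphisms of $0$-fibrations. By Lemma~\ref{lem:fibfib} and (B2), it is the $E$-oplax limit of $\Phi_\bC(q(-))$. Let $\bar q$ be any cone with tip $c$. Lemma~\ref{lem:cones}(1), applied to $\Phi_\bC\bar q$ in $\CAT^\op$, shows that evaluation at the tip is an equivalence
\[
\Cart(\bar q)\simeq\Phi_\bC(c).
\]
It identifies restriction $\Cart(\bar q)\to\Cart(q)$ with the comparison map from $\Phi_\bC(c)$ to the limit. Note also that cartesian transformations are stable under pullback along any $q'\to q$.
\end{observation}

\begin{theorem}\label{thm:descent}
The 2-category $\bC$ satisfies $0$-fibrational descent if and only if $0$-fibrations are exponentiable and $\Phi_\bC$ is continuous.
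\end{theorem}

The proof needs one computation, which concerns the lax colimit of a single map.

\begin{lemma}[Cylinder lemma]\label{lem:cyl}
Let $c$ be the lax colimit of $u\colon a_0\to a_1$, with legs $i_0,i_1$ and 2-morphism $\sigma\colon i_0\Rightarrow i_1u$. Let $\pi\colon x\to c$ be an exponentiable $0$-fibration, let $j_k\colon x_k\to x$ be the pullback of $i_k$, and let $\tau\colon j_0\Rightarrow j_1v$ be the cocartesian lift of $\sigma$. Then $\tau$ exhibits $x$ as the lax colimit of $v\colon x_0\to x_1$.
\end{lemma}
\begin{proof}
The cone $(u,\id)$ defines a retraction $r_0\colon c\to a_1$ of $i_1$. The map of cones $(\sigma,\id)$ defines a 2-morphism $\nu\colon\id\Rightarrow i_1r_0$ with $\nu i_0\simeq\sigma$, and $\nu$ is the unit of an adjunction $r_0\dashv i_1$ with $i_1$ fully faithful. Lift $\nu\pi$ to a cocartesian 2-morphism $\tilde\nu\colon\id_x\Rightarrow j_1r$. For $w\colon t\to x$ and $w'\colon t\to x_1$, the map $\Map(j_1rw,j_1w')\to\Map(w,j_1w')$ is a pullback of the corresponding equivalence for $\nu$. As $j_1$ is fully faithful, $\tilde\nu$ is the unit of an adjunction $r\dashv j_1$. Moreover $\tilde\nu j_0\simeq\tau$, so $rj_0\simeq v$.

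Fix $z\in\bC$ and put $A=\bC(x_0,z)$ and $B=\bC(x_1,z)$. We must show that composition with $\tau$ is an equivalence
\[
\varphi\colon\bC(x,z)\longrightarrow A\dn_AB,
\]
where $B$ maps to $A$ by $v^*$. Exponentiability provides $e\to c$ with $\bC_{/c}(-,e)\simeq\bC(-\times_cx,z)$. Let $K\to[1]$ be the pullback of $\bC(a_0,e)\to\bC(a_0,c)$ along $\sigma$. Its fibre over $0$ is $A$, and $u^*$ maps $B$ to its fibre over $1$. By the universal property of $c$, a section of $e\to c$ consists of objects of $A$ and $B$ and an arrow between them over $\sigma$. That is,
\[
\bC(x,z)\simeq A\dn_KB,
\]
with projections $j_0^*$ and $j_1^*$.

Now $j_1^*$ has the fully faithful right adjoint $r^*$, so $r^*b$ is terminal in the fibre of $j_1^*$ over $b\in B$. Viewing $r^*b$ as an arrow $\omega_b\colon v^*b\to b$ in $K$, this says that $\omega_b$ induces equivalences $\Map_A(a,v^*b)\simeq\Map_K(a,b)$ for all $a\in A$. Hence composition with $\omega$ is an equivalence $A\dn_AB\to A\dn_KB$. Finally, $\varphi(m)$ is the image under $j_0^*$ of the unit $m\to r^*j_1^*m$. This unit is a square in $K$ that identifies $\omega\circ\varphi(m)$ with $m$, naturally in $m$. So $\varphi$ is a section of an equivalence.
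\end{proof}

\begin{proposition}\label{prop:universal}
All $0$-fibrations in $\bC$ are exponentiable if and only if, for every cartesian transformation $\bar p\to\bar q$ to a small colimit cone, $\bar p$ is a colimit cone.
\end{proposition}
\begin{proof}
Assume the second condition, and let $\pi\colon x\to c$ be a $0$-fibration. For a colimit cone $\bar q$ in $\bC_{/c}$, the transformation $\bar q\times_cx\to\bar q$ is cartesian, being a pullback of a constant one. So $\pi^*$ preserves colimits and has a right adjoint.

Conversely, assume exponentiability and let $\bar p\to\bar q$ be cartesian with tip $x\to c$. For a small 2-category $\bJ$ over $\bI$, let $P(\bJ)\to Q(\bJ)$ be the fully lax colimit of $p\to q$ over $\bJ$. The cones induce a natural map
\[
\gamma_\bJ\colon P(\bJ)\longrightarrow x\times_cQ(\bJ).
\]
By (B2), $\Map(Q(\bJ),z)$ is the space of all sections over $\bJ$ of a fixed fibration over $\bI$. Here there is no condition on 2-morphisms, because the fibres are 1-categories and so the fibration is a left fibration on mapping categories. Thus $Q$, and likewise $P$, preserves colimits in $\bJ$. By exponentiability so does $x\times_cQ(-)$.

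To see that every $\gamma_\bJ$ is invertible, it is therefore enough to treat $[0]$, $[1]$ and the walking 2-morphism $C_2$, which generate $\Cat_2^{\le1}$ under colimits. For $[0]$ this holds because the legs are marked. For $[1]$ it is Lemma~\ref{lem:cyl}, applied to $x\times_cQ([1])\to Q([1])$. A section over the source arrow $[1]\subset C_2$ extends uniquely to $C_2$, by the left fibration property, so the case of $C_2$ reduces to that of $[1]$.

An $E$-lax cone is a lax cone whose 2-morphisms at $E$ are invertible. Hence the $E$-lax colimit of $q$ is the pushout of
\[
Q(\bI)\longleftarrow\coprod_{(u\colon i\to j)\in E}Q(u)\longrightarrow\coprod_{(u\colon i\to j)\in E}q(j),
\]
and compatibly for $p$. Since $x\times_c-$ preserves this pushout, the $E$-lax colimit of $p$ is $x\times_cc\simeq x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
By Proposition~\ref{prop:universal}, exponentiability is the ``only if'' half of (F1). Assume it, and let $\bar q$ be a colimit cone. By Observation~\ref{obs:cart}, we must show that the rest of the axiom says that $\Cart(\bar q)\to\Cart(q)$ is an equivalence.

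Every object of $\Cart(\bar q)$ is a colimit cone. By Lemma~\ref{lem:cones}(2), each $p\to q$ extends uniquely to a map $\bar p\to\bar q$ from a colimit cone. So essential surjectivity is the ``if'' half of (F1). Granting that as well, the same lemma gives $\Map_{/\bar q}(\bar p,\bar k)\simeq\Map_{/q}(p,k)$. The mapping spaces of $\Cart(\bar q)$ and $\Cart(q)$ are unions of components of these two spaces, and (F2) says precisely that they correspond.
\end{proof}

\subsection{Constructions of 2-topoi}\label{sub:constr}

\begin{proposition}\label{prop:psh}
For every small 2-category $\bS$, the 2-category $\PSh(\bS)$ is a 2-topos.
\end{proposition}
\begin{proof}
The 2-category $\PSh(\bS)$ is cocomplete, and the objects $s$ and $[1]\otimes s$ for $s\in\bS$ are compact generators of its underlying 1-category. So it is presentable. As $\PSh(\bS)^\co\simeq\PSh(\bS^\co)$, it suffices to check $0$-fibrational descent.

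In $\Cat$, pullback along a cocartesian fibration preserves the tensors $[1]\times-$, so it has a right adjoint by (B5). Again by (B5), the transformation $\Fun(-,\Cat^{\le1})\to\Phi_{\Cat}$ that the Yoneda lemma associates with the universal fibration is an equivalence. Hence $\Phi_{\Cat}$ is continuous, and $\Cat$ satisfies $0$-fibrational descent by Theorem~\ref{thm:descent}.

For general $\bS$, Remark~\ref{rem:chevalley} shows that all conditions in (F1) and (F2) are pointwise, with one exception. If $\bar p\to\bar q$ is a map of colimit cones extending a cartesian transformation, we must check that the naturality square of its tip at each $s'\to s$ is a morphism of fibrations. Let $\bar k$ be the pullback of $\bar p_{s'}\to\bar q_{s'}$ along $\bar q_s\to\bar q_{s'}$. It is cartesian over $\bar q_s$, hence a colimit cone. The claim is now (F2) in $\Cat$ for $\bar p_s\to\bar k\to\bar q_s$.
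\end{proof}

\begin{construction}\label{con:rho}
Let $\bP=\PSh(\bS)$ and let $L\colon\bP\rightleftarrows\bC\colon R$ be an adjunction. For $Z\in\bP$ and a $0$-fibration $x\to LZ$, put
\[
\rho_Z(x)=Z\times_{RLZ}Rx.
\]
By Lemma~\ref{lem:preserve}, $R$ preserves $0$-fibrations, their morphisms and pullbacks, and cocartesian 2-morphisms. So this formula defines a map of $(1,0)$-fibrations $\bP\times_\bC\Fib^0_\bC\to\Fib^0_\bP$ over $\bP$, and hence a natural transformation
\[
\rho\colon\Phi_\bC L\longrightarrow\Phi_\bP.
\]
A map $F\to\rho_Z(x)$ over $Z$ corresponds to a map $LF\to x$ over $LZ$, which we call its \emph{transpose}.
\end{construction}

\begin{proposition}\label{prop:loc}
If $R$ is fully faithful and $L$ preserves oriented pullbacks, then $\bC$ is a 2-topos.
\end{proposition}
\begin{proof}
We use Theorem~\ref{thm:descent} and Lemma~\ref{lem:preserve}. For a $0$-fibration $x\to c$ and $Y\in\bP_{/Rc}$ we have $x\times_cLY\simeq L(Rx\times_{Rc}Y)$, and the right side preserves colimits in $Y$. Every colimit cone in $\bC_{/c}$ is the image of one in $\bP_{/Rc}$, so $x\to c$ is exponentiable.

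The functor $L$ induces a map of $(1,0)$-fibrations, hence a transformation $\Phi_\bP\to\Phi_\bC L$. This is a retraction of $\rho$: the natural map $L\rho_Z(x)\to x$ is invertible, because $L$ preserves the pullback defining $\rho_Z(x)$ and inverts $Z\to RLZ$. Thus $\Phi_\bC L$ is a retract of a continuous functor and so is continuous. Every colimit cone in $\bC$ is the image of one in $\bP$, so $\Phi_\bC$ is continuous.
\end{proof}

\subsection{Giraud's theorem for 2-topoi}\label{sub:giraud}
Fix the presentation $L\colon\bP=\PSh(\bS)\rightleftarrows\bC\colon R$ of Lemma~\ref{lem:pres}. We identify $s\in\bS$ with the representable presheaf $Rs$, so that $Ls\simeq s$. A subscript $s$ denotes pullback along a given map out of $s$.

\begin{theorem}\label{thm:giraud}
If $\bC$ is a 2-topos, then $L$ preserves oriented pullbacks.
\end{theorem}

We first show that transposes can be tested on representables.

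\begin{lemma}\label{lem:fibrewise}
Let $\bC$ be a 2-topos and let $F\to\rho_Y(x)$ be a map in $\Phi_\bP(Y)$. If the induced map $L(F_s)\to x_s$ is invertible for every $s\to Y$ with $s\in\bS$, then the transpose $LF\to x$ is invertible.
\end{lemma}
\begin{proof}
Choose a colimit cone $\bar q$ with tip $Y$ such that $q$ takes values in $\bS$. By Observation~\ref{obs:cart}, $F$ and $x$ extend to cartesian transformations $\bar F\to\bar q$ and $\bar x\to L\bar q$. Both $\bar F$ and $\bar x$ are colimit cones, by (F1) in $\bP$ and in $\bC$. By the same observation, the given map extends to $\bar F\to\bar q\times_{RL\bar q}R\bar x$. Its transpose $L\bar F\to\bar x$ is a map of colimit cones that is invertible on $\bI$, hence also at the tip.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:giraud}]
For a cospan $X\to Z\leftarrow Y$ in $\bP$, the comparison map
\[
\theta_{X,Y}\colon L(X\dn_ZY)\longrightarrow LX\dn_{LZ}LY
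\]
is the transpose of a map $\theta'_{X,Y}\colon X\dn_ZY\to\rho_Y(LX\dn_{LZ}LY)$. The latter is a morphism of $0$-fibrations over $Y$, because it is compatible with the first projections. Its pullback along $s\to Y$ is $\theta'_{X,s}$. By Lemma~\ref{lem:fibrewise} and its dual, it therefore suffices to show that $\theta_{X,Y}$ is invertible when $X$ and $Y$ lie in $\bS$.
\begin{description}
\item[Representable bases] Suppose that $Z=s$ lies in $\bS$ as well. Then the cospan is in the image of $R$, which preserves oriented pullbacks, and $\theta_{X,Y}$ is a counit of $L\dashv R$. So $L$ preserves all oriented pullbacks over $s$, and Lemma~\ref{lem:preserve} applies to $L$ and $RL$.

It follows that $L$ restricts to a functor $\Phi_\bP(s)\to\Phi_\bC(s)$. For a $0$-fibration $\pi\colon F\to s$, the unit $F\to RLF$ is a morphism of fibrations, since by naturality it sends $\chi_\pi$ to a restriction of $RL\chi_\pi\simeq\chi_{RL\pi}$. Thus $L$ is left adjoint to $\rho_s\simeq R$. The mate at a map $t\to s$ in $\bS$ is $L(F_t)\to(LF)_t$, which is invertible by the same lemma. By (B4), the transformation $\rho|_\bS$ has a left adjoint $\lambda$ in $\FUN(\bS^\op,\CAT)$.

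\item[General bases] The functors $\Phi_\bC L$ and $\Phi_\bP$ are continuous, so \eqref{eq:cont} identifies $\rho_Z$ with $\Nat(Z,\rho|_\bS)$. Hence $\rho_Z$ has the left adjoint $\Nat(Z,\lambda)$. This adjunction is given by postcomposition, so its unit commutes with restriction along any $s\to Z$. In other words:
\begin{itemize}
\item[$(\ast)$] if $F\to\rho_Z(x)$ exhibits $x$ as the value at $F$ of the left adjoint of $\rho_Z$, then $L(F_s)\to x_s$ is invertible for every $s\to Z$ with $s\in\bS$.
\end{itemize}

\item[Free fibrations] For $y\in\Phi_\bC(LZ)$, Lemma~\ref{lem:free} gives
\begin{align*}
\Map_{\Phi_\bC(LZ)}(LX\dn LZ,y)&\simeq\Map_{/LZ}(LX,y)\\
&\simeq\Map_{/Z}(X,\rho_Zy)\simeq\Map_{\Phi_\bP(Z)}(X\dn Z,\rho_Zy).
\end{align*}
The composite is induced by $\theta'_{X,Z}$, as one sees by restricting to $X$. So $(\ast)$ applies to $\theta'_{X,Z}$, and it says that $\theta_{X,s}$ is invertible for every $s\to Z$.\qedhere
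\end{description}
\end{proof}

\subsection{Lawvere--Tierney axioms for 2-topoi}\label{sub:LT}
We keep the presentation of Lemma~\ref{lem:pres}. All cardinals $\kappa$ are regular and larger than $\mu$, so they are uncountable and the two notions of $\kappa$-compactness agree. Recall that if a presentable 1-category is generated by a set of $\kappa$-compact objects, then its $\kappa$-compact objects form the closure of this set under $\kappa$-small colimits and retracts.

\begin{definition}\label{def:classifier}
A $0$-fibration $x\to c$ is \emph{relatively $\kappa$-compact} if $t\times_cx$ is $\kappa$-compact for every $t\to c$ with $t$ $\kappa$-compact. These fibrations span a full subfunctor $\Phi^\kappa_\bC\subset\Phi_\bC$. A \emph{classifier} for them is an object of $\bC$ representing $\Phi^\kappa_\bC\colon\bC^\op\to\CAT$. A classifier for $1$-fibrations is a classifier for $0$-fibrations in $\bC^\co$.
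\end{definition}

\begin{theorem}\label{thm:LT}
If $\bC$ is a 2-topos, then $\Phi^\kappa_\bC$ is representable for all sufficiently large $\kappa$. Conversely, if $0$-fibrations are exponentiable and $\Phi^\kappa_\bC$ is representable for arbitrarily large $\kappa$, then $\bC$ satisfies $0$-fibrational descent.
\end{theorem}

\begin{lemma}\label{lem:size}
Let $\bC$ be a 2-topos. For all sufficiently large $\kappa$, if $x\to c$ is a $0$-fibration and $t\to c$ is a map with $x$, $c$ and $t$ all $\kappa$-compact, then $t\times_cx$ is $\kappa$-compact.
\end{lemma}
\begin{proof}
Since $t\times_cx$ is a retract of $x\dn_ct$, it suffices to treat the latter. Let $\mathcal D$ be the compactly generated 1-category of cospans in $\bP$, and let $G\colon\mathcal D\to\bC^{\le1}$ send $D$ to the oriented pullback of $LD$. Oriented pullbacks commute with filtered colimits in $\Cat$, hence in $\bP$. So $G$ preserves filtered colimits by Theorem~\ref{thm:giraud}. Take any $\kappa$ such that $G$ sends compact objects to $\kappa$-compact ones.

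Let $d$ be a cospan of $\kappa$-compact objects in $\bC$; it is $\kappa$-compact as a cospan. Write $Rd$ as a colimit of compact objects over a directed poset. As $\kappa$ is uncountable, this poset is the $\kappa$-filtered union of its $\kappa$-small directed subposets. Hence $d\simeq LRd$ is a retract of $LD$, where $D$ is a $\kappa$-small filtered colimit of compact objects. The oriented pullback of $d$ is then a retract of the $\kappa$-compact object $G(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LT}]
Let $\bC$ be a 2-topos and take $\kappa$ as in Lemma~\ref{lem:size}. By that lemma, the $0$-fibrations $x\to s$ with $x$ $\kappa$-compact span a full subfunctor $T\subset\Phi_\bC|_\bS$. Its values are small, so $T\in\bP$. By \eqref{eq:cont}, $\Nat(Z,T)$ is the full subcategory of $\Phi_\bC(LZ)$ on those $x$ such that $x_s$ is $\kappa$-compact for every $s\to Z$ with $s\in\bS$. We claim that
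\[
\Nat(Z,T)=\Phi^\kappa_\bC(LZ).
\]
The inclusion $\supset$ is clear, so let $x$ belong to the left side. Consider the presheaves $Y$ such that $LY$ is $\kappa$-compact and $LY\times_{LZ}x$ is $\kappa$-compact for every $Y\to Z$. They include each $s\in\bS$, and each $[1]\otimes s$ by Lemma~\ref{lem:cyl}. They are closed under retracts, and under $\kappa$-small colimits by exponentiability. So they include all $\kappa$-compact presheaves. Now $Z$ is a $\kappa$-filtered colimit of such presheaves, so a map $t\to LZ$ with $t$ $\kappa$-compact factors through one of the $LY$. Lemma~\ref{lem:size}, applied over $LY$, proves the claim.

The claim shows that $\Nat(-,T)$ inverts every unit $Z\to RLZ$. Hence $T\simeq R\Omega$ for some $\Omega\in\bC$, and
\[
\bC(c,\Omega)\simeq\Nat(Rc,T)\simeq\Phi^\kappa_\bC(c)
\]
naturally in $c$.

For the converse, we first note that a $0$-fibration $x\to c$ is relatively $\kappa$-compact for all sufficiently large $\kappa$. Indeed, take $\kappa$ such that $x_s$ is $\kappa$-compact for every $s\to c$ with $s\in\bS$. The objects $t$ such that $t\times_cx$ is $\kappa$-compact for every $t\to c$ include $\bS$. They are closed under retracts and, by exponentiability, under $\kappa$-small colimits. So they include all $\kappa$-compact objects.

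Now let $\bar q$ be a small $E$-lax colimit cone with tip $c$. Whenever $\Phi^\kappa_\bC$ is representable, the comparison functor
\[
\Phi_\bC(c)\longrightarrow\lim\nolimits^{E\text{-oplax}}\Phi_\bC(q(-))
\]
restricts to an equivalence between the full subcategories defined by $\Phi^\kappa_\bC$. Since $\bI$ is small, any two objects of either side lie in these subcategories for all sufficiently large $\kappa$. So the comparison functor is fully faithful and essentially surjective, and Theorem~\ref{thm:descent} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:pres} and Theorem~\ref{thm:giraud} show that (1) implies (3), with $\bI=\bS^\op$. Proposition~\ref{prop:loc} shows that (3) implies (1). The equivalence of (1) and (2) follows from Theorems~\ref{thm:descent} and~\ref{thm:LT}, applied to $\bC$ and $\bC^\co$.
\end{proof}

\end{document}
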